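# On the symmetries of nonlinear oscillators with position-dependent mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all oscillators $\ddot x+f(x)\dot x^2+g(x)=0$, with analytic $f$ and $g$, that possess a contact symmetry, adjoint-symmetry or telescopic vector field which is algebraic in the velocity and does not come from time translation. The degree in the velocity and the dependence on $t$ and $x$ are unrestricted. Such an object exists if and only if the derivative of the inverse potential solves a Jordan–Pochhammer equation. A symmetry polynomial in the velocity then exists, and we give it in closed form. For an even potential well, the condition says that the period has a rational logarithmic derivative. This yields oscillators whose first additional polynomial symmetry has any prescribed degree $n\ge3$. For the Mathews–Lakshmanan oscillator we obtain complete lists of symmetries and multipliers.

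## 1. Introduction

The Mathews–Lakshmanan oscillator [1],

$$\ddot x-\frac{kx}{1+kx^2}\dot x^2+\frac{\alpha^2x}{1+kx^2}=0,\qquad k\alpha\neq0,\tag{1}$$

has sinusoidal solutions with an amplitude-dependent frequency. Its only Lie point symmetry is time translation. Bhuvaneswari et al. [2] found a second $\lambda$-symmetry of it. From the two $\lambda$-symmetries, Mohanasubha and Senthilvelan [3] derived a contact symmetry cubic in $\dot x$, two adjoint-symmetries and two telescopic vector fields. They also found two Jacobi last multipliers, and proposed their procedure for other oscillators. The procedure rests on ansätze of fixed degree in $\dot x$. It does not tell whether the lists are complete, or for which oscillators some ansatz succeeds.

Eq. (1) belongs to the quadratic Liénard class

$$\ddot x+f(x)\dot x^2+g(x)=0,\tag{2}$$

which describes a particle with position-dependent mass. Tiwari et al. [4] classified the point symmetries of (2). Muriel, Romero and Ruiz [5] showed how to construct generalized symmetries once two $\lambda$-symmetries are known. Nagloo, Ovchinnikov and Thompson [6] treated $f=0$ with $g$ a polynomial of degree at least two, and proved that no transversal polynomial vector field commutes with the flow. Refs. [7,8] study potentials with polynomial Heisenberg, conformal or ladder functions, all of which produce time-dependent first integrals. To our knowledge, the existence of velocity-dependent symmetries has not been decided for general $f$ and $g$.

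Here we decide it for all symmetries algebraic in the velocity, which covers every ansatz in [2,3]. Some restriction on the velocity dependence is needed, since every second-order equation has infinitely many local contact symmetries. The answer is a linear differential equation for the inverse of the potential. We consider two cases, according to whether the first integrals rational in $\dot x$ are all autonomous. The first case produces the linear equation, and the second turns out to be a degenerate instance of it.

Sec. 2 reduces the different kinds of symmetry to one equation. Sec. 3 states and proves the classification. Secs. 4 and 5 apply it to Eq. (1) and to other oscillators, and Sec. 6 concludes.

## 2. Contact symmetries and telescopic vector fields

Let $f,g$ be analytic, with $g\not\equiv0$. We make the standard substitution

$$M=e^{2\int f\,dx},\qquad y=\int\sqrt M\,dx,\qquad V=\int Mg\,dx,\qquad p=\dot y=\sqrt M\,\dot x.\tag{3}$$

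Eq. (2) becomes $\ddot y=-V'(y)$. The energy is $H=p^2/2+V$, and the total derivative is $D=\partial_t+p\,\partial_y-V'\partial_p$.

We call a function *polynomial* or *rational* if it is so in $p$, with coefficients meromorphic in $(t,y)$. It is *algebraic* if it is algebraic over the field of rational functions, and *autonomous* if it does not depend on $t$. These notions are the same in the variables $x,\dot x$. Complex values are allowed. We work on an open set where $g\neq0$ and shrink it when necessary. Identities obtained in this way extend by analytic continuation.

A contact symmetry $\xi\partial_t+\eta\partial_y$ is determined by its characteristic $Q=\eta-p\xi$, through $\xi=-Q_p$. The determining equation is

$$D^2Q+V''Q=0.\tag{4}$$

In the variable $x$ the characteristic is $Q/\sqrt M$. Since (4) is self-adjoint, the adjoint-symmetries of (2) are exactly the functions $\sqrt M\,Q$.

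The field $\partial_y$ is a $\lambda$-symmetry when [9]

$$D\lambda+\lambda^2+V''=0.\tag{5}$$

The corresponding function for $\partial_x$ is $\lambda-f\dot x$. A telescopic vector field $\xi\partial_t+\eta\partial_y+\zeta\partial_p$ with $\eta\ne p\xi$ leaves the equation invariant exactly when $\lambda=(\zeta+\xi V')/(\eta-p\xi)$ solves (5) [10,11].

Time translation gives $Q=p$ and $\lambda_0=-V'/p$. For any function $Q$, put

$$W=p\,DQ+V'Q=p^2D(Q/p),\qquad\text{so that}\qquad DW=p\,(D^2Q+V''Q).\tag{6}$$

Thus $Q$ is a symmetry if and only if $W$ is a first integral. Moreover, $W=0$ means that $Q$ is a first integral times $p$. We speak of a *second* symmetry or adjoint-symmetry if $W\ne0$, and of a *second* $\lambda$-symmetry or telescopic field if $\lambda\neq\lambda_0$.

All four objects lead to the equation

$$D\Phi=1/p^2.\tag{7}$$

A second symmetry gives the solution $\Phi=Q/(pW)$, and the substitution $\lambda=\lambda_0+1/(p^2\Phi)$ turns (5) into (7). Conversely, a solution of (7) gives $Q=p\Phi$, $\lambda=DQ/Q$ and the telescopic field $\partial_y+\lambda\partial_p$.

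If $\Phi$ is an algebraic solution, the mean of its conjugates is a rational solution, because $D$ commutes with the trace. Hence **a second algebraic object of any of the four kinds exists if and only if (7) has a rational solution.**

## 3. A framework to classify the oscillators

Let $y(v)$ be the inverse of $v=V(y)$, and put $u(v)=dy/dv$. In the original variable, $u=1/(g\sqrt M)$ and $d/dv=(Mg)^{-1}d/dx$. For polynomials $a(v),b(v)$ with constant coefficients, define

$$L_ju=\sum_{i=0}^{j}\binom{j-\frac12}{i}b^{(i)}u^{(j-i)}+\sum_{i=0}^{j-1}\binom{j-\frac12}{i}a^{(i)}u^{(j-1-i)}.\tag{8}$$

We call $(a,b,m)$ *admissible* if

$$b\ne0,\qquad\deg b\le m,\qquad\deg a\le m-1,\qquad L_mu=0.\tag{9}$$

The last condition is the Jordan–Pochhammer equation of order $m$ [12, §18.4], with its confluent and reducible cases included. Its classical solutions are contour integrals of $(E-v)^{-3/2}\exp(-\int a/b\,dE)$ with respect to $E$.

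**Theorem 1.** *The following statements about Eq. (2) are equivalent.*

1. *It has a second algebraic contact symmetry, adjoint-symmetry, $\lambda$-symmetry or telescopic vector field.*
2. *It has a second polynomial contact symmetry.*
3. *It has an admissible triple $(a,b,m)$.*

*Every admissible triple gives a symmetry with $W=b(H)$, namely*

$$Q=t\,a(H)\,p+\sum_{j=0}^{m-1}\frac{p^{2j}}{(2j-1)!!}\,L_ju,\qquad(-1)!!=1.\tag{10}$$

Any nonzero solution $u$ of any equation (9) defines such an oscillator through $y=\int u\,dv$. The case $m=1$ gives point symmetries of the power, exponential and logarithmic potentials.

The next theorem describes all the symmetries. Let $\mathcal K$ be the field of rational first integrals.

**Theorem 2.**

*(a) A second autonomous algebraic symmetry exists if and only if $u$ is a finite sum*

$$u=\text{polynomial in }v+\sum_{e}\sum_{i\ge0}c_{e,i}\,(v-e)^{-i-1/2}\tag{11}$$

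*with constant $e$ and $c_{e,i}$. If $u$ is not of this form, then $\mathcal K=\mathbb C(H)$.*

*(b) If there is no admissible triple, the rational symmetries are $A(H)p$ with $A$ rational. Otherwise they are $Ap+BQ$, where $A,B\in\mathcal K$ and $Q$ is any one symmetry (10). The algebraic symmetries are obtained by taking $A,B$ algebraic over $\mathcal K$.*

*(c) If $\mathcal K=\mathbb C(H)$, every second polynomial symmetry is the sum of a symmetry (10) and a term $c(H)p$ with $c$ a polynomial. When such symmetries exist, the polynomial symmetries form a free $\mathbb C[H]$-module of rank two. A basis consists of $p$ and a symmetry (10) with $\deg b$ minimal.*

### 3.1. Case I: Solutions linear in time

**Lemma 1.** *(a) Let $a$ and $b\ne0$ be polynomials. The equation*

$$D\big(t\,a(H)+R/p\big)=b(H)/p^2\tag{12}$$

*has an autonomous even polynomial solution $R$ if and only if $(a,b,m)$ is admissible for some $m$. In that case $R$ is the sum in (10).*

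*(b) If (7) has a rational solution with $\Phi_t\in\mathbb C(H)$, there is an admissible triple with $a(H)/b(H)=\Phi_t$.*

*Proof.* Use $v$ and $E=H$ as coordinates, and put $w=E-v=p^2/2$. Then $D=\partial_t+(p/u)\partial_v$, and (12) becomes

$$R_v+\frac{R}{2w}=u\Big(\frac{b(E)}{2w}-a(E)\Big).\tag{13}$$

(a) Write $R=\sum r_j(v)w^j$ and expand $a(v+w)$ and $b(v+w)$ in powers of $w$. Eq. (13) is equivalent to

$$r_0=bu,\qquad\big(j-\tfrac12\big)r_j=r_{j-1}'-c_ju,\qquad c_j=\frac{b^{(j)}}{2\,j!}-\frac{a^{(j-1)}}{(j-1)!}\quad(j\ge1).\tag{14}$$

Let $(\frac12)_j=2^{-j}(2j-1)!!$. Pascal's rule applied to (8) gives

$$L_ju=(L_{j-1}u)'-(\tfrac12)_{j-1}\,c_j\,u.$$

Since $L_0u=bu$, it follows that $r_j=L_ju/(\frac12)_j$.

If $R$ is a polynomial, then $r_m=0$ for all large $m$, which gives (9). Conversely, (9) gives $r_m=0$ and $c_j=0$ for $j>m$. Then $r_j=0$ for all $j\geq m$.

(b) Put $\Phi_t=a_1(H)$. The function $\Phi-t\,a_1(H)$ is autonomous. On autonomous functions $D$ reverses the parity in $p$, so we may keep only the odd part $R/p$. Then $R$ is rational in $E$ and satisfies (13) with $a=a_1$ and $b=1$.

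Suppose that $R$ has a pole $\rho\,(E-e)^{-\nu}+\cdots$ at a nonconstant position $e(v)$. The left side of (13) then has a pole of order $\nu+1$. Its coefficient is $\nu e'\rho$ if $e\neq v$, and $(\nu+\frac12)\rho$ if $e=v$. The right side has at most a simple pole there, which is a contradiction.

All poles of $R$ therefore lie at constant values of $E$. Multiply (13) by a polynomial $b(E)$ that clears the poles of $R$ and $a_1$, and apply (a). ∎

By (14), $\partial_yr_{j-1}=(j-\frac12)V'r_j+c_j(V)$. Integrating downwards from $r_m=0$ shows that (10) is analytic wherever $V$ is, including at equilibria.

### 3.2. Case II: Time-dependent first integrals

We use the following interpolation principle. Let $\mathcal L\subset\mathcal L'$ be fields containing $\mathbb C$. Let $h=N/P\in\mathcal L'(z)$, with $\deg N,\deg P\le n$. *If $h(z_i)\in\mathcal L$ at $2n+1$ distinct complex points, then $h\in\mathcal L(z)$.* Indeed, the linear equations $\tilde N(z_i)=h(z_i)\tilde P(z_i)$ have a nonzero solution over $\mathcal L$ with degrees at most $n$. The polynomial $\tilde NP-N\tilde P$ has degree at most $2n$ and $2n+1$ zeros, so it vanishes.

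We also use the Briot–Bouquet theorem (see [13]). *A function meromorphic in $\mathbb C$ that is algebraically dependent with its derivative over $\mathbb C$ is rational, rational in some $e^{\gamma t}$, or elliptic.*

**Lemma 2.** *Let $F\in\mathcal K$. If $F_t=0$, then $F\in\mathbb C(H)$. If $F_t\ne0$, then (7) has an autonomous rational solution.*

*Proof.* Suppose that $F_t=0$. Its even and odd parts are both first integrals. The even part is a rational function of $E$ that does not depend on $y$. The same holds for the square of the odd part $pB(y,E)$. But if $B\neq0$, this square $2(E-V)B^2$ has a zero or pole of odd order at $E=V(y)$. Hence $B=0$.

Now suppose that $F_t\neq0$. Write $F=N/P$ in lowest terms, with $P$ monic in $p$ and both degrees at most $n$. After shifting $t$, we may assume that the coefficients are holomorphic near $(0,y_0)$ and that $F_t(t,y_0,p)\not\equiv0$. Since $DF=0$, the polynomial $P$ divides $DP$. Since $P$ is monic, $\deg DP\le\deg P$. Thus $DP=\kappa P$ with $\kappa(t,y)$ holomorphic.

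*Step 1: $H$, $F$ and $F_t$ are algebraically dependent over $\mathbb C$.*

Fix a holomorphic $\chi(t,y)$. Consider the solutions of $DZ=\chi Z$ that are polynomials in $p$ of degree at most $s$, with holomorphic coefficients. Let $Z_r$ be the lowest nonzero homogeneous part of $Z$ in $(t,y-y_0)$. It satisfies $(\partial_t+p\partial_y)Z_r=0$. Hence $Z_r=c(p)(y-y_0-pt)^r$ with $\deg c\le s-r$. The solution space therefore has dimension at most $(s+1)(s+2)/2$, as for Killing tensors.

The function $F_t$ is also a first integral. Consider the $(d+1)^3$ polynomials

$$P^{3d}H^iF^jF_t^{\,l},\qquad0\le i,j,l\le d.$$

They solve $DZ=3d\kappa Z$ and have degree at most $(3n+2)d$. For large $d$ they are linearly dependent.

*Step 2: continuation in $t$.*

Put $F_0(t,q)=F(t,y_0,q)$. Follow the complex trajectory that leaves $y_0$ with a large velocity $q$. It reaches a nearby point $y$ with velocity $p\sim q$ after a time $\theta$. Thus

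$$F(t+\theta,y,p)=F_0(t,q),\qquad\frac{p^2}2+V(y)=\frac{q^2}2+V(y_0),\qquad\theta=\int_{y_0}^y\frac{dy}{p}=\frac{y-y_0}{q}+O(q^{-3}).\tag{15}$$

Fix $y=y_1\ne y_0$ and put $F_1(t,p)=F(t,y_1,p)$. As $q$ runs through large values, $\theta$ takes all small nonzero values.

Suppose that the coefficients of $F_0$ and $F_1$ are meromorphic in $|t|<\rho$, and let $|t_*|=\rho$. Choose $2n+1$ large values of $q$ with $|t_*+\theta|<\rho$. For each of them, (15) continues $F_0(\cdot,q)$ meromorphically to a neighbourhood of $t_*$. By interpolation, the coefficients of $F_0$ continue as well. The same argument applies to $F_1$. The disc can therefore always be enlarged, and all these coefficients are meromorphic in $\mathbb C$.

*Step 3: the periods do not depend on $q$.*

Choose a disc $U$ of large values of $q$ on which $F_0(\cdot,q)$ is nonconstant and the relation of Step 1 stays nontrivial. By the Briot–Bouquet theorem, each of these functions is rational, rational in an exponential, or elliptic. Write $F_0=N_0/P_0$, where $N_0,P_0$ have degree at most $n$ in $q$ and entire coefficients with no common zero.

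Consider the pairs $(q,\omega)\in U\times\mathbb C^*$ for which $\omega$ is a period of $F_0(\cdot,q)$. They form an analytic set with discrete fibres over $U$. This set consists of countably many points and curves, and each curve is a graph $\omega=\omega(q)$ near a generic point. We claim that $\omega(q)$ is constant.

Suppose instead that $\omega'(q_0)\ne0$. Choose a constant $c$ with two properties:

- The equation $F_0(\sigma(q),q)=c$ has a holomorphic solution $\sigma(q)$ near $q_0$, with $P_0(\sigma(q),q)\ne0$.
- None of the polynomials $G_K(q)=(N_0-cP_0)(K\omega(q_0),q)$, $K\in\mathbb Z$, vanishes identically.

The first property holds for an open set of values of $c$, and the second excludes only countably many. For large $K$ and $i=0,\dots,n$, consider the equation

$$\sigma(q)+(K+i)\,\omega(q)=K\omega(q_0).$$

After division by $K$, Hurwitz's theorem gives a root $q_i$ near $q_0$. These roots are distinct because $\omega\neq0$. By periodicity, each of them is a zero of $G_K$. This contradicts $\deg G_K\le n$ and proves the claim.

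Outside a countable set of values of $q$, the period group of $F_0(\cdot,q)$ is therefore a fixed group $\Gamma$. By interpolation, $F_0\in\mathcal L(q)$, where $\mathcal L$ is $\mathbb C(t)$, $\mathbb C(e^{\gamma t})$ or the field of elliptic functions with lattice $\Gamma$.

*Step 4: construction of $\Phi$.*

Suppose that $\mathcal L$ is elliptic. By (15) and interpolation, $F_1\in\mathcal L(p)$ too. For generic $q$, the function $F_0(\cdot,q)$ has $\nu\ge1$ poles modulo $\Gamma$. Their sum is a rational map from the $q$-sphere to $\mathbb C/\Gamma$, so it is constant. The same holds for $F_1$. By (15) the two sums differ by $\nu\theta$, which is not constant. This case cannot occur.

Thus $\mathcal L=\mathbb C(z)$, with $z=t$ or $z=e^{\gamma t}$. By (15), $F=F_0(t-\theta,q)$ is rational in $z$, with coefficients meromorphic in $(y,p)$ for large $p$. Its values at small constant $t$ lie in the field $\mathcal A$ of autonomous rational functions. Interpolation in $z$ gives $F\in\mathcal A(z)$.

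For a generic constant $c$, the equation $F=c$ has $\nu\ge1$ finite nonzero roots $z$. The corresponding times have the form $t_j=\theta+\sigma_j(q)$. Since $D\theta=1$ and $Dq=0$, their mean $\Theta(y,p)$ satisfies $D\Theta=1$. By Vieta's formulas, either $\Theta$ or $e^{\nu\gamma\Theta}$ lies in $\mathcal A$. In both cases $\Theta_p\in\mathcal A$.

In the coordinates $(y,E)$, the relation $D\Theta=1$ reads $\Theta_y=1/p$. Differentiating in $E$ shows that $\Phi=-\Theta_E=-\Theta_p/p\in\mathcal A$ solves (7). ∎

### 3.3. Proofs of the theorems

*Proof of Theorem 1.* An admissible triple gives the symmetry (10) with $W=b(H)$, by Lemma 1(a) and (6). So statement 3 implies 2, and 2 implies 1.

Assume statement 1. By Sec. 2, Eq. (7) has a rational solution $\Phi$, and $\Phi_t\in\mathcal K$. If $\Phi_{tt}=0$, Lemma 2 gives $\Phi_t\in\mathbb C(H)$. If $\Phi_{tt}\ne0$, Lemma 2 lets us replace $\Phi$ by an autonomous solution. In both cases Lemma 1(b) gives an admissible triple. ∎

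We next record how $L_m$ acts on powers. Write $b=\sum b_lv^l$ and $a=\sum a_lv^l$, with $a_{-1}=0$, and let $[\sigma]_j=\sigma(\sigma-1)\cdots(\sigma-j+1)$. Vandermonde's identity applied to (8) gives

$$L_mv^\sigma=\sum_{l=0}^m[\sigma]_{m-l}\Big(b_l\,[\sigma+l-\tfrac12]_l+a_{l-1}\,[\sigma+l-\tfrac12]_{l-1}\Big)v^{\sigma+l-m}.\tag{16}$$

The same formula holds for expansions in powers of $v-e$.

*Proof of Theorem 2.* (a) For $a=0$, Eq. (16) exhibits $m$ independent solutions of $L_mu=0$. They are $1,v,\dots,v^{m-\deg b-1}$ and the functions $(v-e)^{-i-1/2}$, where $e$ is a root of $b$ and $i\geq0$ is less than its multiplicity. So (11) holds exactly when some admissible triple has $a=0$.

Such a triple makes (10) autonomous. Conversely, a second autonomous algebraic symmetry gives an autonomous rational solution of (7), by Sec. 2. If $\mathcal K\ne\mathbb C(H)$, Lemma 2 also gives such a solution. Lemma 1(b) then yields a triple with $a=0$.

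(b) If there is no admissible triple, every algebraic symmetry has $W=0$, and $\mathcal K=\mathbb C(H)$ by (a). Otherwise, let $\tilde Q$ be a symmetry with associated integral $\tilde W$. Then $\tilde Q-(\tilde W/b(H))Q$ has $W=0$, so it is a first integral times $p$. Finally, the minimal polynomial of an algebraic first integral has its coefficients in $\mathcal K$.

(c) Let $\tilde Q$ be a second polynomial symmetry. Then $\tilde W\in\mathbb C(H)$ is polynomial in $p$, so $\tilde W=b(H)$ with $b$ a polynomial. The symmetry $\tilde Q_t$ has $W=0$, so $\tilde Q_t=a(H)p$ with $a$ a polynomial.

Split $\tilde Q-t\,a(H)p$ by parity. By (6), the even part solves (12), and the odd part is $c(H)p$. Lemma 1(a) now gives the stated form. The polynomials $b$ that occur, together with zero, form an ideal. A generator of this ideal gives the basis. ∎

### 3.4. Potential wells

Let $V$ be real analytic, with $V(0)=V'(0)=0<V''(0)$, and let $T(E)$ be the period. For $y>0$ we have $u=v^{-1/2}S(v)+C(v)$, with $S$ and $C$ analytic at $0$. The well is even exactly when $C=0$.

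**Theorem 3.** *Let $(a,b,m)$ satisfy the first three conditions in (9). It is admissible if and only if*

$$b(0)=0,\qquad bT'+aT=0,\qquad L_mC=0.$$

*In particular, an even well has a second algebraic symmetry if and only if $T'/T$ is a rational function of $E$.*

*Suppose that the well is even, that $T$ is nonconstant, and that $T'/T=-\tilde a/\tilde b$ in lowest terms. Then $\mathcal K=\mathbb C(H)$, and the least degree of a second polynomial symmetry is*

$$\max\big(2\deg\tilde a+3,\ 2\deg\tilde b\big).\tag{17}$$

That a transversal symmetry controls $T'$ is known from the theory of normalizers [14]. The theorem gives the exact converse for algebraic symmetries.

*Proof.* Write $v^{-1/2}S=\sum\tau_nv^{n-1/2}/\Gamma(n+\frac12)$. The usual period integral [15, §12] gives

$$T=2\sqrt2\int_0^E\frac{S(v)\,dv}{\sqrt{v(E-v)}}=2\sqrt{2\pi}\sum_{n\ge0}\tau_n\frac{E^n}{n!}.\tag{18}$$

Let $J$ be the injective termwise map $E^n/n!\mapsto v^{n+1/2-m}/\Gamma(n+\frac32-m)$. Putting $\sigma=n-\frac12$ in (16), we obtain

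$$2\sqrt{2\pi}\,L_m(v^{-1/2}S)=\frac{b(0)T(0)}{\Gamma(\frac12-m)}\,v^{-m-1/2}+J(bT'+aT).$$

The three contributions $v^{-m-1/2}$, $J(bT'+aT)$ and $L_mC$ involve different powers of $v$, and $T(0)>0$. This proves the criterion.

If $T$ is nonconstant, no admissible triple has $a=0$. Hence $\mathcal K=\mathbb C(H)$ by the proof of Theorem 2(a). Since $\tilde b(0)\neq0$, the admissible pairs of an even well are the nonzero polynomial multiples of $(E\tilde a,E\tilde b)$.

With $m=\max(\deg b,\deg a+1)$, the symmetry (10) has degree at most $\max(2\deg a+1,\,2\deg b-2)$. No polynomial symmetry with the same $a,b$ has lower degree. Indeed, $Q_t=a(H)p$, and $W=b(H)$ has degree at most $\deg Q+2$. Together with Theorem 2(c), this gives (17). ∎

## 4. Example: Mathews–Lakshmanan oscillator

For Eq. (1) we have

$$M=\frac1{1+kx^2},\qquad H=\frac{\dot x^2+\alpha^2x^2}{2(1+kx^2)}.$$

The equation reads $\ddot x=-\Omega^2x$, where $\Omega^2=\alpha^2-2kH$. The well is even and $T=2\pi/\Omega$. By Theorem 3, $\mathcal K=\mathbb C(H)$, and the minimal admissible triple is

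$$a=-2kE,\qquad b=2E(\alpha^2-2kE),\qquad m=2.$$

Throughout this section, $A$ and $B$ are rational functions with constant coefficients.

### 4.1. Jacobi last multipliers and Darboux polynomials

The function $M$ is a Jacobi last multiplier, and the ratio of two multipliers is a first integral. Hence the rational multipliers are exactly $A(H)/(1+kx^2)$. The two found in [3] correspond to $A=1$ and $A=-\Omega^{-2}$.

The reciprocal of a multiplier is a polynomial in $x$ and $\dot x$ only if $1/A$ is a polynomial of degree at most one. So $1+kx^2$ and $k\dot x^2-\alpha^2$ span all Darboux polynomials with cofactor $2kx\dot x/(1+kx^2)$.

### 4.2. Contact symmetries

Here $u=\alpha/\big(\sqrt{2v}\,(\alpha^2-2kv)\big)$, so $L_0u=\alpha^2x\sqrt M$ and $L_1u=0$. In the variable $x$, formula (10) gives

$$Q_1=\alpha^2x-2ktH\dot x,$$

which is the characteristic found in [3]. By Theorem 2, the rational symmetries are exactly $A(H)\dot x+B(H)Q_1$. Such a symmetry is polynomial in $\dot x$ exactly when $A$ and $B$ are polynomials.

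### 4.3. Adjoint-symmetries

The rational adjoint-symmetries are exactly

$$\mu=\frac{A(H)\dot x+B(H)Q_1}{1+kx^2}.$$

Such a $\mu$ is an integrating factor if and only if $B=0$. To see this, suppose that $\mu=I_{\dot x}$ with $DI=0$, and put $Q=\mu/\sqrt M$. Then $I_p=Q$, $I_y=-DQ$ and $I_t=W$. Therefore $W_p=Q_t$, which reads $(Bb)'=Ba$, or $(BbT)'=0$. Since $T$ is not rational, $B=0$. Conversely, for $B=0$ we can take $I=\int A(H)\,dH$.

### 4.4. Telescopic vector fields

Rational solutions of (7) differ by elements of $\mathbb C(H)$. Hence the rational $\lambda$-functions for $\partial_x$ are exactly

$$\lambda=-\frac{\Omega^2x}{\dot x}\qquad\text{and}\qquad\lambda=\Omega^2\,\frac{\dot x+\tau x}{\alpha^2x-\tau\dot x},\qquad\tau=2ktH-A(H).$$

Those of [2,3] are the first function and the case $A=0$ of the second. The rational telescopic fields with nonzero characteristic that leave (1) invariant are $\xi D+\chi(\partial_x+\lambda\partial_{\dot x})$. Here $\lambda$ is one of the functions above, and $\xi$ and $\chi\ne0$ are arbitrary rational functions.

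## 5. Further examples

### 5.1. Oscillators of every degree

Take distinct nonzero real numbers $e_1,\dots,e_s$ and nonzero real numbers $\beta_1,\dots,\beta_s$. Consider the Lagrangian $\frac12M\dot x^2-\frac12x^2$, with

$$\sqrt M=F_D\Big(1;-\beta_1,\dots,-\beta_s;\tfrac12;\frac{x^2}{2e_1},\dots,\frac{x^2}{2e_s}\Big),$$

where $F_D$ is Lauricella's hypergeometric series. Comparing coefficients in (18) gives $T=2\pi\prod_i(1-E/e_i)^{\beta_i}$.

By (17), the least degree of a second polynomial symmetry is $2s+1$ if $\sum\beta_i\ne0$, and $2s$ otherwise. Every degree $n\ge3$ occurs. Thus no polynomial ansatz of fixed degree suffices for the class (2).

For $s=1$, take $a=\beta E$ and $b=E(e-E)$. Eq. (14) gives $r_1=-(\beta+\frac12)y$, and so

$$Q=\beta\,tHp+\frac{V(e-V)}{V'}-\frac{2\beta+1}{4}\,y\,p^2.$$

The mass is transcendental when $\beta$ is irrational. The Mathews–Lakshmanan oscillator is, in another coordinate, the member $\beta=-\frac12$. It is the only member for which the last term disappears.

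### 5.2. Three known oscillators

The Darboux III oscillator [16] in one dimension has $M=1+kx^2$ and $V=\alpha^2x^2/(2M)$. With $\Omega^2=\alpha^2-2kE$, its period is

$$T=\oint\frac{(1+kx^2)\,dx}{\sqrt{2E-\Omega^2x^2}}=\frac{2\pi(\alpha^2-kE)}{(\alpha^2-2kE)^{3/2}}.$$

By (17), it has a second polynomial symmetry of degree five and none of lower degree.

The particle on a rotating parabola has $M=1+kx^2$ and $V=\alpha^2x^2/2$. Its period is proportional to ${}_2F_1(-\frac12,\frac12;1;-2kE/\alpha^2)$. The pendulum $V=1-\cos y$ has period $2\pi\,{}_2F_1(\frac12,\frac12;1;E/2)$. Both periods have logarithmic singularities, so $T'/T$ is not rational. For these two oscillators, no ansatz algebraic in $\dot x$ can produce a second symmetry of any of the four kinds.

### 5.3. Polynomial potentials

*If $V(y)$ is a polynomial of degree $n\ge3$, a second algebraic symmetry exists if and only if $V=c(y-y_0)^n+v_0$.* By Theorem 2(a), such a symmetry is never autonomous, since $u\sim\text{const}\cdot v^{1/n-1}$ at infinity. This extends the theorem of [6], over $\mathbb C$, to time-dependent and algebraic symmetries.

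Pure powers are admissible with $m=1$. Conversely, normalize $V=y^n+O(y^{n-2})$ and expand $y(v)=v^{1/n}+\cdots$ at infinity. Group the terms by their exponents modulo $1$. The derivative of each group solves $L_mu=0$ separately.

The leading exponent of a nonzero solution must annihilate the highest term of (16). That term has at most one root outside $\frac12\mathbb Z$, and this root must be $\frac1n-1$. Hence $y=Y_1+Y_2+Y_3$, with exponents in $\frac1n+\mathbb Z$, $\frac12+\mathbb Z$ and $\mathbb Z$ respectively. Here $Y_2=0$ if $n$ is odd.

The roots of $V(y)=v$ are $e^{2\pi ij/n}Y_1+(-1)^jY_2+Y_3$, for $0\le j<n$. Their sum vanishes, so $Y_3=0$. The sum of their squares is then $nY_2^2$. This sum does not depend on $v$, because $n\geq3$, so $Y_2=0$. Therefore $V(y)-v=y^n-Y_1^n$, and $V=y^n+\text{const}$.

## 6. Conclusion

We have determined the quadratic Liénard oscillators for which a symmetry search of the kind used in [2,3] can succeed. They are those whose inverse potential has a derivative solving a Jordan–Pochhammer equation. For each of them, formula (10) replaces the ansatz and Theorem 2 describes all symmetries algebraic in the velocity. For even wells, both existence and the least polynomial degree can be read from a nonconstant period function. For the Mathews–Lakshmanan oscillator, time translation and the cubic symmetry of [3] generate all such symmetries over functions of the energy. Damped equations and systems with several degrees of freedom are not covered by our argument.
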